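\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{Alon--Tarsi Nonvanishing for Semi-Latin Squares\\ of Multiplicity $p^s-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
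\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
Aboud, Belbachir and Luque extended the conjectures of Alon--Tarsi and
Zappa to semi-Latin squares of order $k$ with $m$ symbols in each cell.
Suppose that $m+1$ is a power of a prime $p$. We show that the numbers
of even and odd squares differ in every order $k\leq p$, and we find
the $p$-adic valuation and the leading digit of the difference.
The proof is a congruence between the Haar integral of a polynomial
on $\SU(k)$ and one coefficient of that polynomial. The method also
shows that every prime divides the classical Alon--Tarsi difference
of order $n$ to a power that grows at least quadratically in $n$.
\end{abstract}

\section{Introduction.}\label{sec:introduction}

A \emph{semi-Latin square} of order $k$ and multiplicity $m$ is a
$k\times k$ array of $m$-element sets in which every row and every
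column is a partition of $\{1,\ldots,mk\}$. When each cell is written
in increasing order, each row and each column becomes a permutation.
The \emph{sign} of the square is the product of the signs of these
$2k$ permutations. Let $\Delta(m,k)$ be the sum of the signs of all
such squares. The Alon--Tarsi conjecture states that
$\Delta(1,k)\neq0$ for even $k$ \cite{AlonTarsi1992}. It implies Rota's
basis conjecture in dimension $k$ over fields of characteristic zero
\cite{HuangRota1994,Onn1997}.

Aboud, Belbachir and Luque made two conjectures for general $m$.
The first is that $\Delta(m,k)>0$ for even $k$
\cite[Conjecture 3.4]{ABL2026}. The second extends a conjecture of
Zappa \cite{Zappa1997}. It states that the signed count of the squares
with the symbol $1$ on the diagonal, and with increasing cell minima in
the first row, is never zero \cite[Conjecture 3.5]{ABL2026}. If $mk$ is
even, permutations of the columns and of the last $k-1$ rows act freely
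and preserve signs, and each orbit contains one such square. The second
conjecture is then the statement $\Delta(m,k)\neq0$.

Drisko \cite{Drisko1997} and Glynn \cite{Glynn2010} proved
$\Delta(1,k)\neq0$ when $k-1$, respectively $k+1$, is an odd prime.
Glynn's congruence for the coefficients of $\det^{p-1}$
\cite{Glynn1998,Glynn2010} also gives $\Delta(m,k)\neq0$ whenever
$mk+1$ is prime. Aboud, Belbachir and Luque treated the orders
$k\leq4$ and computed further small cases
\cite[Theorem 4.12, Section 6.1 and Table 1]{ABL2026}.
We prove nonvanishing in all orders up to $p$ when $m+1$ is a power
of $p$.

\begin{theorem}\label{thm:main}
Let $q=p^s$, where $p$ is prime and $s\geq1$. Let $2\leq k\leq p$ and
put $N=\binom k2$. Then
\[
 \Delta(q-1,k)\equiv(-q)^N\prod_{j=0}^{k-1}\binom{k-1}{j}
 \pmod{pq^N}.
\]
In particular, $\Delta(q-1,k)$ is nonzero and has $p$-adic valuation
$sN$.
\end{theorem}

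In this range $(q-1)k$ is even. The theorem therefore proves the second
conjecture for these parameters, together with the nonvanishing part of
the first. It does not determine the sign of $\Delta(m,k)$, and it gives
no new order of the original Alon--Tarsi conjecture.

We write $\Delta(m,k)$ as a Haar integral over $\SU(k)$, as Kumar and
Landsberg did for $m=1$ \cite{KumarLandsberg2015}, and integrate one
column at a time. In degree $k^2(q-1)$, this shows that at most one
monomial can have $q^N$ in the denominator of its integral. A product
of minors shows that this monomial does
(Lemma~\ref{lem:congruence}). Here $q^N$ enters as the dimension of a
Steinberg representation. For $q=2$, Ercan used the same dimension,
through a transfer matrix, to find the $2$-adic valuation of a signed
count of edge-colourings of long cyclic graphs
\cite[Proposition 3.1]{Ercan2026}. We end with three corollaries: a
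reflection $m\mapsto q-1-m$, an exchange theorem for bases, and a
divisibility bound for $\Delta(1,n)$.

\section{Determinant powers and integrals over \texorpdfstring{$\SU(k)$}{SU(k)}.}
\label{sec:integrals}

Let $X=(x_{ij})$ be a $k\times k$ matrix of variables, let $J$ be the
matrix of ones, and put $N=\binom k2$. For a vector or matrix $L$ of
nonnegative integers, $|L|$ is the sum of the entries and $L!$ is the
product of their factorials. For a matrix we write
$x^L=\prod x_{ij}^{L_{ij}}$, and $[x^L]f$ is the coefficient of $x^L$
in $f$.

\begin{definition}[Determinant coefficients]\label{def:coefficients}
If every row and every column of $L$ has sum $d$, let
\[
 c(L)=[x^L](\det X)^d.
\]
\end{definition}

The next formula is \cite[Theorem 3.14]{ABL2026}. We include a short
proof.

\begin{proposition}\label{prop:signs}
We have $\Delta(m,k)=(-1)^{mN}c(mJ)$.
\end{proposition}

\begin{proof}
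Regard a square as the set of triples $(i,j,a)$ such that the symbol
$a$ lies in the cell $(i,j)$. The cells containing $a$ form the graph
of a permutation $\pi_a\in S_k$. Expanding $(\det X)^{mk}$ shows that
$c(mJ)$ is the sum of $\prod_a\sgn(\pi_a)$ over all squares.

Order the triples lexicographically, giving priority to the coordinates
in the successive ways
\[
 ija,\quad iaj,\quad aij,\quad aji,\quad jai,\quad jia,\quad ija.
\]
The signs of the six reorderings have product $1$. The first is the
product of the row signs, the third is $\prod_a\sgn(\pi_a)$, and the
fifth is the product of the column signs. The second and fourth
reorderings transpose rectangular arrays with sides $k$ and $mk$, so
their signs cancel. The last exchanges $N$ pairs of blocks of length
$m$ and has sign $(-1)^{mN}$. Hence the sign of the square is
$(-1)^{mN}\prod_a\sgn(\pi_a)$.
\end{proof}

\begin{definition}[Haar integrals]\label{def:integrals}
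For a polynomial $f$ in the entries of $X$, let
\[
 I_k(f)=\int_{\SU(k)}f(U)\,dU,
\]
where $dU$ is the Haar probability measure. Let $M_k(d)$ be the additive
group of all values $I_k(f)$, where $f\in\Z[X]$ is homogeneous of
degree $kd$.
\end{definition}

Thus $M_1(d)=\Z$. Invariance under diagonal matrices shows that a
monomial $x^L$ of degree $kd$ has integral zero unless all row and
column sums of $L$ equal $d$.

\begin{proposition}\label{prop:cayley}
If all row and column sums of $L$ equal $d$, then
\begin{equation}\label{eq:cayley}
 L!\,c(L)=H_k(d)\,I_k(x^L),\qquad
 H_k(d)=\prod_{j=1}^{k}\frac{(d+j-1)!}{(j-1)!}.
\end{equation}
In particular, $M_k(d)\subset\Q$.
\end{proposition}

\begin{proof}
Let $\Omega=\det(\partial/\partial x_{ij})$, and let $f$ be homogeneous
of degree $kd$. The number $\Omega^df$ does not change when $f(X)$ is
replaced by $f(Xg)$ with $g\in\SL_k(\C)$. The average of $f(XU)$ over
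$U\in\SU(k)$ is an $\SL_k(\C)$-invariant polynomial of degree $kd$,
and its value at the identity is $I_k(f)$. It therefore equals
$I_k(f)(\det X)^d$, so
\[
 \Omega^df=I_k(f)\,\Omega^d(\det X)^d.
\]
Cayley's identity \cite{CSS2013} states that
$\Omega(\det X)^t=t(t+1)\cdots(t+k-1)(\det X)^{t-1}$.
It gives $\Omega^d(\det X)^d=H_k(d)$. Finally,
$\Omega^dx^L=L!\,c(L)$.
\end{proof}

For $a\in\Z_{\geq0}^j$, put
\begin{equation}\label{eq:beta}
 \beta(a)=\frac{a!\,(j-1)!}{(|a|+j-1)!}.
\end{equation}
The average of $z^a\bar z^b$ over the unit sphere of $\C^j$ is
$\beta(a)$ if $a=b$, and zero otherwise
\cite[Propositions 1.4.8 and 1.4.9]{Rudin1980}.

\begin{lemma}[Removing a column]\label{lem:column}
Let $k\geq2$, and suppose that all row and column sums of $L$ equal
$d$. If $a\in\Z_{\geq0}^k$ is any column of $L$, then
\[
 I_k(x^L)\in\beta(a)\,M_{k-1}(d).
\]
\end{lemma}

\begin{proof}
Right multiplication by a signed permutation matrix in $\SU(k)$
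permutes the columns of $L$ and changes the integral at most by a sign.
We may thus assume that $a$ is the last column. Write $X=(Y\mid z)$,
where $Y$ has size $k\times(k-1)$. Then $x^L=g(Y)z^a$, with $g$ a
monomial of degree $(k-1)d$. Let
\[
 G(Y)=\int_{\SU(k-1)}g(Yh)\,dh.
\]
Right multiplication by $\diag(h,1)$ fixes $z$, so
$I_k(x^L)=I_k(G(Y)z^a)$.

Let $C_i(Y)$ be the cofactor of $z_i$ in $X$. Up to sign,
$C_1,\ldots,C_k$ are the maximal minors of $Y$. By the first fundamental
theorem of invariant theory \cite[Chapter II]{Weyl1939}, these minors
generate the ring of $\SL_{k-1}(\C)$-invariant polynomials in $Y$.
Hence
\[
 G(Y)=\sum_{|b|=d}\gamma_b\,C_1(Y)^{b_1}\cdots C_k(Y)^{b_k},
 \qquad\gamma_b\in\C.
\]
On $\SU(k)$ we have $C_i(Y)=\bar z_i$, and $z$ is uniformly distributed
on the unit sphere. Therefore $I_k(x^L)=\beta(a)\gamma_a$.

It remains to show that $\gamma_a\in M_{k-1}(d)$. Let $Y_t$ have the
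identity matrix as its first $k-1$ rows and $(-t_1,\ldots,-t_{k-1})$ as
its last row. Then $C_i(Y_t)=t_i$ for $i<k$, and $C_k(Y_t)=1$. Since
$|b|=d$, the first $k-1$ entries of $b$ determine $b$. Consequently
\[
 \gamma_a=[t_1^{a_1}\cdots t_{k-1}^{a_{k-1}}]\,G(Y_t)
 =\int_{\SU(k-1)}[t_1^{a_1}\cdots t_{k-1}^{a_{k-1}}]\,g(Y_th)\,dh.
\]
The integrand is a polynomial in the entries of $h$ with integer
coefficients, homogeneous of degree $(k-1)d$. Its integral lies in
$M_{k-1}(d)$.
\end{proof}

\begin{definition}[A product of minors]\label{def:theta}
Let $D_j$ and $D'_j$ be the upper left and lower right $j\times j$
minors of $X$. Let
\[
 \Theta=D_1D_2\cdots D_k\,D'_1D'_2\cdots D'_{k-1}.
\]
This polynomial is homogeneous of degree $k^2$.
\end{definition}

Products of minors whose antidiagonal terms multiply to $x^J$ are
familiar from Frobenius splitting; see \cite{Knutson2009}.

\begin{lemma}\label{lem:theta}
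For every integer $q\geq1$,
\[
 [x^{(q-1)J}]\,\Theta^{q-1}=(-1)^{(q-1)N}
 \qquad\text{and}\qquad
 I_k(\Theta^{q-1})=q^{-N}.
\]
\end{lemma}

\begin{proof}
Give $x_{uv}$ the weight $uv$. By the rearrangement inequality, the
unique term of least weight in a $j\times j$ minor is its antidiagonal
term, whose sign is $(-1)^{j(j-1)/2}$. The antidiagonal of $D_j$
consists of the positions with $u+v=j+1$. That of $D'_j$ consists of
the positions with $u+v=2k+1-j$. The factors of $\Theta$ thus cover
each position once. The signs from $D_j$ and $D'_j$ cancel for $j<k$,
so the unique term of least weight in $\Theta$ is $(-1)^Nx^J$.
Raising to the power $q-1$ gives the first formula.

On $\SU(k)$ we have $D_k=1$, and Jacobi's identity for complementary
minors gives $D'_{k-j}=\overline{D_j}$. Hence
$\Theta^{q-1}=|\phi|^2$ on $\SU(k)$, where
$\phi=(D_1\cdots D_{k-1})^{q-1}$. We have
$\phi(U)=\langle Uw,w\rangle$ for the unit vector
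\[
 w=\bigotimes_{j=1}^{k-1}(e_1\wedge\cdots\wedge e_j)^{\otimes(q-1)}.
\]
This is a highest weight vector of weight
$\lambda=(q-1)(k-1,k-2,\ldots,0)$. By Weyl's formula, the irreducible
representation that it generates has dimension
\[
 \prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}=q^N.
\]
Schur orthogonality now gives $I_k(\Theta^{q-1})=q^{-N}$.
\end{proof}

\section{Haar integrals modulo \texorpdfstring{$p$}{p}.}\label{sec:mod-p}

Fix a prime power $q=p^s$ with $s\geq1$. We write $v_p$ for the
$p$-adic valuation, with $v_p(0)=\infty$, and $\Zp$ for the ring of
rational numbers of nonnegative valuation. Congruences between rational
numbers are taken in $\Zp$.

\begin{lemma}[Denominators on spheres]\label{lem:sphere}
Let $2\leq j\leq k\leq p$, and let $a\in\Z_{\geq0}^j$ satisfy
$|a|=k(q-1)$. Then
\[
 v_p(\beta(a))\geq-s(j-1).
\]
The inequality is strict if $j=k$ and some $a_i\geq q$.
\end{lemma}

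\begin{proof}
Since $p\nmid(j-1)!$, Legendre's formula gives
\[
 -v_p(\beta(a))=\sum_{e=p,p^2,\ldots}\kappa_e,\qquad
 \kappa_e=\left\lfloor\frac{|a|+j-1}{e}\right\rfloor
 -\sum_{i=1}^{j}\left\lfloor\frac{a_i}{e}\right\rfloor.
\]
Each $a_i$ is at most $e\lfloor a_i/e\rfloor+e-1$, so
\[
 |a|+j-1\leq e\sum_{i=1}^j\lfloor a_i/e\rfloor+je-1.
\]
Thus $\kappa_e\leq j-1$ for every $e$. Moreover,
$|a|+j-1\leq kq-1<pq$, so $\kappa_e=0$ for $e>q$. Only $s$ values of
$e$ remain, which proves the inequality. If $j=k$ and some
$a_i\geq q$, then
$\kappa_q\leq\lfloor(kq-1)/q\rfloor-1=k-2$, and the inequality is
strict.
\end{proof}

\begin{lemma}[The Haar congruence]\label{lem:congruence}
Let $2\leq k\leq p$, and let $f\in\Z[X]$ be homogeneous of degree
$k^2(q-1)$. Then $q^NI_k(f)\in\Zp$, and
\begin{equation}\label{eq:congruence}
 q^NI_k(f)\equiv[x^{(q-1)J}]f\pmod p.
\end{equation}
\end{lemma}

\begin{proof}
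Put $d=k(q-1)$. We start from $M_1(d)=\Z$ and apply
Lemmas~\ref{lem:column} and~\ref{lem:sphere} in the orders
$j=2,\ldots,k$, always with this value of $d$. This gives
\begin{equation}\label{eq:denominators}
 M_j(d)\subset q^{-j(j-1)/2}\,\Zp\qquad(1\leq j\leq k).
\end{equation}
The case $j=k$ is the first assertion.

Let $x^L$ be a monomial of degree $k^2(q-1)$ other than $x^{(q-1)J}$.
We claim that $q^NI_k(x^L)\equiv0\pmod p$. This is clear unless all row
and column sums of $L$ equal $d$. In that case, choose a column $a$ of
$L$ with an entry at least $q$. Such a column exists because the
entries of $L$ have mean $q-1$ and are not all equal. The strict case
of Lemma~\ref{lem:sphere} gives $q^{k-1}\beta(a)\in p\Zp$. By
Lemma~\ref{lem:column} and \eqref{eq:denominators},
\[
 q^NI_k(x^L)\in q^{k-1}\beta(a)\cdot q^{(k-1)(k-2)/2}M_{k-1}(d)
 \subset p\Zp.
\]

Let $\eta=q^NI_k(x^{(q-1)J})$. By linearity, we have for every $f$
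\[
 q^NI_k(f)\equiv\eta\,[x^{(q-1)J}]f\pmod p.
\]
Take $f=\Theta^{q-1}$. By Lemma~\ref{lem:theta}, the left side is $1$
and the right side is $(-1)^{(q-1)N}\eta$. Either $q-1$ is even or
$p=2$, so $\eta\equiv1\pmod p$.
\end{proof}

\begin{lemma}[Factorials]\label{lem:factorials}
For $2\leq k\leq p$,
\[
 \frac{H_k(k(q-1))}{q^{2N}\,(q-1)!^{\,k^2}}
 \equiv(-1)^N\prod_{j=0}^{k-1}\binom{k-1}{j}\pmod p.
\]
\end{lemma}

\begin{proof}
Let $n$ have digits $n_0,n_1,\ldots$ in base $p$. By Wilson's theorem,
the product of the integers in $\{1,\ldots,n\}$ prime to $p$ is
congruent to $(-1)^{\lfloor n/p\rfloor}n_0!$. Induction gives the
classical formulas
\[
 v_p(n!)=\frac{n-\sum_in_i}{p-1},\qquad
 \frac{n!}{(-p)^{v_p(n!)}}\equiv\prod_in_i!\pmod p.
\]
The number $q-1$ has $s$ digits, all equal to $p-1$. For
$1\leq r\leq k$, the digits of $kq-r$ are $p-r$, then $s-1$ copies of
$p-1$, and then $k-1$. It follows that $(kq-r)!/(q-1)!^{\,k}$ has
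valuation $s(k-1)$, and that
\[
 \frac{(kq-r)!}{q^{k-1}(q-1)!^{\,k}}
 \equiv(-1)^{s(k-1)+(s-1)+sk}(k-1)!\,(p-r)!
 =-(k-1)!\,(p-r)!\pmod p.
\]
Wilson's theorem also gives $(p-r)!\,(r-1)!\equiv(-1)^r$. Therefore
\[
 \frac{(kq-r)!}{q^{k-1}(q-1)!^{\,k}\,(k-r)!}
 \equiv(-1)^{r-1}\binom{k-1}{r-1}\pmod p.
\]
We multiply these congruences for $r=1,\ldots,k$ and use
$H_k(k(q-1))=\prod_{r=1}^k(kq-r)!/(k-r)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:signs} and~\ref{prop:cayley} give
\[
 \frac{\Delta(q-1,k)}{q^N}
 =(-1)^{(q-1)N}\cdot
 \frac{H_k(k(q-1))}{q^{2N}\,(q-1)!^{\,k^2}}\cdot
 q^NI_k(x^{(q-1)J}).
\]
The first factor is congruent to $1$ modulo $p$. So is the third, by
Lemma~\ref{lem:congruence}. Lemma~\ref{lem:factorials} evaluates the
second and proves the congruence in the theorem. Since $k-1<p$, none
of the binomial coefficients $\binom{k-1}{j}$ is divisible by $p$.
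Hence $v_p(\Delta(q-1,k))=sN$.
\end{proof}

\begin{example}\label{ex:values}
After multiplication by $k!(k-1)!$, the values in
\cite[Table 1]{ABL2026} give
\begin{align*}
 \Delta(2,3)&=3^3\cdot(-20),& -20&\equiv-2\pmod3,\\
 \Delta(4,3)&=5^3\cdot24948,& 24948&\equiv-2\pmod5,\\
 \Delta(4,4)&=5^6\cdot134508838464,& 134508838464&\equiv9\pmod5.
\end{align*}
The residues $-2$ and $9$ are those of Theorem~\ref{thm:main}.
\end{example}

\begin{remark}\label{rem:range}
Some restriction on $k$ is needed in Lemma~\ref{lem:congruence}, even
for integrality. Take $q=2$, $k=5$ and $L=3\,\mathrm{Id}+P+P^{-1}$,
where $P$ is the matrix of a $5$-cycle. The contributions to $c(L)$
that use $P$ and $P^{-1}$ total $20$. The others have sign $-1$ and
correspond to the $4^5-4$ proper $5$-colourings of the edges of a
pentagon. Thus $c(L)=-1000$. Since $L!=6^5$ and $v_2(H_5(5))=20$,
formula \eqref{eq:cayley} gives $v_2(I_5(x^L))=-12<-N$.
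\end{remark}

\begin{corollary}[Reflection]\label{cor:reflection}
Let $2\leq k\leq p$ and $1\leq b\leq q-2$. Then
\[
 q^NI_k(x^{(q-1-b)J})\equiv(-1)^{bN}\Delta(b,k)\pmod p.
\]
Thus $\Delta(q-1-b,k)\neq0$ whenever $p\nmid\Delta(b,k)$. In
particular, if the Alon--Tarsi conjecture holds in an even order $k$,
then $\Delta(p^s-2,k)\neq0$ for all large primes $p$ and all $s\geq1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:congruence} to $f=x^{(q-1-b)J}(\det X)^{kb}$.
The determinant equals $1$ on $\SU(k)$, and
$[x^{(q-1)J}]f=c(bJ)$. Now use Propositions~\ref{prop:signs}
and~\ref{prop:cayley}.
\end{proof}

The next corollary is the block analogue of Rota's basis conjecture.
The deduction follows Onn's argument for $m=1$ \cite{Onn1997}.

\begin{corollary}[Exchange of bases]\label{cor:bases}
Let $2\leq k\leq p$ and $m=q-1$. Let $B_1,\ldots,B_k$ be bases of a
vector space of dimension $mk$ over a field of characteristic zero.
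Each $B_i$ can be split into $m$-element sets $B_{i1},\ldots,B_{ik}$
so that $B_{1j},\ldots,B_{kj}$ together form a basis for every $j$.
\end{corollary}

\begin{proof}
Fix coordinates and an order on each $B_i$, and give each block the
induced order. A splitting of $B_i$ then defines a permutation
$\sigma_i\in S_{mk}$. Consider the sum over all splittings
\[
 \Phi(B_1,\ldots,B_k)
 =\sum\prod_{i=1}^k\sgn(\sigma_i)\prod_{j=1}^k\det(B_{1j},\ldots,B_{kj}).
\]
Allowing all orders inside the blocks multiplies this sum by
$m!^{\,k^2}$. Hence $\Phi$ is multilinear and alternating in the vectors
of each $B_i$, and is a constant multiple of $\prod_i\det B_i$. If
every $B_i$ is the coordinate basis, the nonzero terms are the signs of
the semi-Latin squares. The constant is therefore $\Delta(m,k)$. By
Theorem~\ref{thm:main}, the sum has a nonzero term.
\end{proof}

Lemma~\ref{lem:column} holds in every order, so it also applies to
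ordinary Latin squares. Stones and Wanless \cite{StonesWanless2012}
found divisors of $\Delta(1,n)$ that obstruct extensions of Drisko's
method. Ercan's divisor $\prod_pp^{\lfloor n/(2p-1)\rfloor}$ of
$\Delta(1,n)/n!$ has exponents linear in $n$
\cite[Table 1 and Section 7]{Ercan2026}. We obtain quadratic exponents.
In the language of Specht modules, the proof bounds the Schaper number
\cite{Fayers2003} of a square partition. Related counts occur in
Fayers's regularisation theorem \cite{Fayers2007}.

\begin{corollary}[Divisibility]\label{cor:divisibility}
For every prime $p$ and every $n\geq1$,
\[
 v_p(\Delta(1,n))\geq
 \frac{n^2}{2}\sum_{t\geq1}\frac{1}{p^t(p^t-1)}-\frac{n}{2(p-1)}.
\]
In particular, $v_2(\Delta(1,n))\geq0.303\,n^2-n/2$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:signs} and~\ref{prop:cayley}, we have
$\Delta(1,n)\in H_n(n)M_n(n)$. By iterating Lemma~\ref{lem:column}, we
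write every element of $M_n(n)$ as an integer combination of products
$\prod_{j=1}^n\beta(a^{(j)})$, where $a^{(j)}\in\Z_{\geq0}^j$ and
$|a^{(j)}|=n$. Comparing \eqref{eq:cayley} with \eqref{eq:beta}, we see
that $\Delta(1,n)$ is an integer combination of the products
$\prod_{j=1}^na^{(j)}!$.

For $e=p^t$, we have
$\sum_i\lfloor a_i^{(j)}/e\rfloor\geq\max(0,n-j(e-1))/e$.
The function $y\mapsto\max(0,n-y(e-1))$ is convex and vanishes for
$y\geq n$. Its integral over $[0,n]$ is $n^2/(2(e-1))$, so the trapezoid
rule gives
\[
 \sum_{j=1}^n\max(0,n-j(e-1))\geq\frac{n^2}{2(e-1)}-\frac n2.
\]
We divide by $e$ and sum over $t\geq1$. Legendre's formula then gives
the stated bound for each product, and hence for $\Delta(1,n)$. For
$p=2$, the terms with $t\leq5$ already contribute more than $0.303$ to
the coefficient of $n^2$.
\end{proof}

\end{document}
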